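\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[A stable Liouville theorem for the Neumann problem]{A sharp stable Liouville theorem for the Neumann problem of Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convex solutions of $\det D^2u=1$ in a half-space whose Neumann data stay within $\eps\ge0$ of a linear function $ax_1$. In every dimension we give a necessary and sufficient condition for $D_nu$ to stay within the same $\eps$ of a linear function in the whole half-space. For $\eps=0$ this characterizes the quadratic solutions. The condition holds if $u$ is superlinear, if $n\le4$, or if $u$ grows with exponent at most $\frac{2(n-2)}{n-4}$ on $\{x_1=x_n=0\}$. If $n\le3$, or if the exponent is less than $\frac{2(n-2)}{n-3}$, then $D^2u$ also converges at the rate $\eps/x_n$. For every $\eps>0$, both dimensions and both exponents are optimal.
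\end{abstract}

\maketitle

\section{Introduction}

By the theorem of J\"orgens, Calabi and Pogorelov \cite{Jo,Ca,P}, the only convex solutions of $\det D^2u=1$ in $\R^n$ are quadratic polynomials. Caffarelli and Li \cite{CL} showed that solutions remain asymptotically quadratic under compactly supported perturbations of the equation. For the Dirichlet problem in $\R^n_+=\{x_n>0\}$, a Liouville theorem is due to Savin \cite{S} and its asymptotic version to Jia, Li and Li \cite{JLL}. The Neumann problem
\begin{equation}\label{exact}
\det D^2u=1\ \text{ in }\R^n_+,\qquad D_nu(x',0)=ax_1\ \text{ on }\partial\R^n_+
\end{equation}
was treated by Jian and Tu \cite{JT1}, in connection with boundary Schauder estimates \cite{JT2}. They proved that a convex solution is quadratic if $n=2$, or $a=0$, or
\begin{equation}\label{quad}
u(0,z,0)\le C(1+|z|^2),\qquad z\in\R^{n-2}.
\end{equation}

We strengthen this theorem in two ways. We replace \eqref{quad} by a necessary and sufficient condition, and we allow a bounded error in the boundary condition. Thus, for $n\ge2$, $a\ne0$ and $\eps\ge0$, we consider
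\begin{equation}\label{problem}
\begin{cases}
\det D^2u=1&\text{in }\R^n_+,\\
|D_nu(x',0)-ax_1|\le\eps&\text{on }\partial\R^n_+.
\end{cases}
\end{equation}
{\sl A solution is a convex function $u\in C(\overline{\R^n_+})$ which satisfies the equation in the Alexandrov sense, and whose one-sided derivative $D_nu(x',0)$ satisfies the inequality at every point.} Viscosity solutions of \eqref{exact} are solutions with $\eps=0$, by \cite[Lemma 3.2]{JT1}.

{\sl The set of directions of linear growth} of $u$ is
\[
\mathcal R(u)=\Big\{\xi\in\R^n:\ \xi_n=1,\ \sup_{r\ge1}\frac{u(r\xi)}r<\infty\Big\}.
\]

\begin{Theorem}\label{thm1}
For a solution $u$ of \eqref{problem}, the following are equivalent.
\begin{itemize}
\item[(i)] There is a constant $\kappa$ such that
\begin{equation}\label{stable}
|D_nu-ax_1-\kappa x_n|\le\eps\quad\text{in }\R^n_+.
\end{equation}
\item[(ii)] $\mathcal R(u)$ does not contain two vectors with different first coordinates.
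\end{itemize}
When $\eps=0$, they hold if and only if $u$ is a quadratic polynomial.
\end{Theorem}

In particular, in every dimension, a solution of \eqref{exact} with $u(x)/|x|\to\infty$ is quadratic. No upper bound on $u$ is required.

To compare with \eqref{quad}, put
\[
Z_h=\{(0,z,0):\ u(0,z,0)\le h,\ |z|\le h\},\qquad V(h)=\operatorname{Vol}_{n-2}(Z_h),
\]
with $V=1$ if $n=2$.

\begin{Theorem}\label{thm2}
Let $u$ be a solution of \eqref{problem}.
\begin{itemize}
\item[(a)] If $\limsup_{h\to\infty}h^{-\frac{n-4}2}V(h)>0$, then \eqref{stable} holds, and $u$ is quadratic when $\eps=0$. The hypothesis is automatic for $n\le4$.
\item[(b)] If $\limsup_{h\to\infty}h^{-\frac{n-3}2}V(h)=\infty$, then there are a positive definite matrix $A$, with $\det A=1$ and $Ae_n=ae_1+\kappa e_n$, and a constant $C=C(n,A)$ such that
\begin{equation}\label{hess}
|D^2u(x)-A|\le\frac{C\eps}{x_n}\quad\text{whenever }x_n>C\eps.
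\end{equation}
The hypothesis is automatic for $n\le3$.
\end{itemize}
\end{Theorem}

Suppose, for example, that
\begin{equation}\label{power}
u(0,z,0)\le C\Big(1+\sum_{i=1}^{n-2}|z_i|^{\alpha_i}\Big),\qquad \alpha_i>1,\qquad\beta:=\sum_{i=1}^{n-2}\frac1{\alpha_i}.
\end{equation}
Condition \eqref{quad} corresponds to $\beta=\frac{n-2}2$. Part (a) needs only $\beta\ge\frac{n-4}2$, and part (b) only $\beta>\frac{n-3}2$. For equal exponents these thresholds are $\frac{2(n-2)}{n-4}$ and $\frac{2(n-2)}{n-3}$. Neither can be improved.

\begin{Theorem}\label{thm3}
Let $\eps>0$, $a\neq0$, and let $\alpha_i$, $\beta$ be as in \eqref{power}.
\begin{itemize}
\item[(a)] If $\beta<\frac{n-4}2$, some solution of \eqref{problem} satisfies \eqref{power} but not \eqref{stable}, for any $\kappa$.
\item[(b)] If $\beta<\frac{n-3}2$, some solution of \eqref{problem} satisfies \eqref{power} but not \eqref{hess}, for any $A$.
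\end{itemize}
\end{Theorem}

So, for each $\eps>0$, \eqref{stable} holds for all solutions exactly when $n\le4$, and \eqref{hess} holds for all solutions exactly when $n\le3$. The examples require $\eps>0$. For $\eps=0$ the criterion (ii) is still necessary and sufficient, but we do not claim that the thresholds of Theorem \ref{thm2} are optimal, and we do not determine the dimensions in which \eqref{exact} has non-quadratic solutions.

As in \cite{JT1}, the proof compares the two solutions $x_n$ and $D_nu-ax_1$ of the linearized equation. Our barriers are modifications of the function $u-\frac n2x_nD_nu$ used there; see \cite{LS} for boundary estimates of the same kind under Dirichlet conditions. Without \eqref{quad}, however, the section $S_h$ at the origin need not have a good shape, and its volume may be $o(h^{n/2})$. In that case $u$ is close to a cone at large scales, and we use a third solution of the linearized equation to compare two widely separated scales. The volume count behind Theorem \ref{thm2} is an analogue at infinity of Caffarelli's bound on the dimension of contact sets \cite{C2}, and the examples are of Pogorelov type.

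Section 2 collects basic facts, and Section 3 contains the barriers and an estimate of $D_nu$. Sections 4 and 5 treat sections of full and of small volume. Theorem \ref{thm3} is proved in Section 6, and Theorems \ref{thm1} and \ref{thm2} in Section 7.

\section{Preliminaries}

We write $x=(x',x_n)=(x_1,x'',x_n)$, and $|E|$ for the volume of $E$. Constants $c_n,C_n$ depend only on $n$. Constants $c,C$ may depend on $u$, $a$ and $\eps$, but never on the height $h$. After reflecting $x_1$, we assume $a>0$.

Let $f=u(\cdot,0)$. Convexity in $x_n$ gives $u(x)\ge f(x')+(ax_1-\eps)x_n$. Hence $p'\in\partial f(y')$ implies $(p',ay_1-\eps)\in\partial u(y',0)$, because the remaining term $a(x_1-y_1)x_n$ is of second order. We subtract from $u$ such a supporting function at the origin, which does not change $\mathcal R(u)$, and put
\[
v=D_nu-ax_1,\qquad b=2\eps.
\]
{\sl Except in Section 6, we therefore assume} that $u\ge0$, $u(0)=0$, and
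\begin{gather}
v\ge0\ \text{ in }\R^n_+,\qquad \limsup_{x\to y}v(x)\le v(y)\le b\ \text{ for }y\in\partial\R^n_+,\label{v}\\
p'\in\partial f(y')\ \Longrightarrow\ (p',ay_1)\in\partial u(y',0).\label{sub}
\end{gather}
The upper semicontinuity in \eqref{v} holds because $D_nu$ is an infimum of continuous difference quotients. The inequality \eqref{stable} now reads
\begin{equation}\label{goal}
\kappa x_n\le v\le\kappa x_n+b.
\end{equation}

The next lemma is a standard consequence of John's lemma and the comparison principle \cite{F,G}.

\begin{Lemma}\label{vol}
If $E\subset\overline{\R^n_+}$ is convex, $\ell$ is affine and $|u-\ell|\le h$ on $E$, then $|E|\le C_nh^{n/2}$.
\end{Lemma}

A convex set with interior points and finite volume is bounded. So $u-\ell$ has compact sublevel sets whenever $\ell\le u$ is affine. In particular the sections
\[
S_h=\{x\in\overline{\R^n_+}:u(x)\le h\}
\]
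are compact, $S_{rh}\subset rS_h$ for $r\ge1$, and $|x|\le C(1+u(x))$.

Let $(u^{ij})=(D^2u)^{-1}$ and $L=u^{ij}D_{ij}$. For $x\in\R^n_+$, let $\ell_x$ be the tangent affine function at $x$, and set
\begin{gather*}
k(x)=\min_{\partial\R^n_+}(u-\ell_x),\qquad\Sigma_x=\{u<\ell_x+k(x)\},\\
E_x=\{\eta:\ D_{\eta\eta}u(x)\le k(x)\}.
\end{gather*}

\begin{Lemma}\label{interior}
The function $u$ is smooth in $\R^n_+$, $k(x)>0$, and
\begin{equation}\label{ell}
x+c_nE_x\subset\Sigma_x\subset x+C_nE_x,\qquad c_nx_n^2\le k(x)u^{nn}(x)\le C_nx_n^2.
\end{equation}
For $\eta\in E_x$ we have $|D_{\eta\eta\eta}u|\le C_nk(x)$ on $x+c_nE_x$. If $Lg=0$ in $\R^n_+$, then
\begin{gather}
|D_\eta g(x)|\le C_ng(x)\quad\text{when }g\ge0,\label{harnack}\\
|D_\eta g(x)|+|D_{\eta\eta}g(x)|\le C_n\sup|g|.\label{schauder}
\end{gather}
\end{Lemma}

\begin{proof}
The contact set of a supporting function at $x$ is compact and convex, so it has an extreme point in $\R^n_+$. By Caffarelli's theorem \cite{C1}, a contact set with an interior extreme point is a single point. Hence $u$ is strictly convex, and so smooth, in $\R^n_+$, and $k(x)>0$.

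Normalize $\Sigma_x$ by John's lemma. By Alexandrov's maximum principle and the interior estimates of Pogorelov and Calabi \cite{F,G}, the normalized solution is uniformly convex, with bounded derivatives of all orders, in a ball about the image of $x$. The radius and the bounds are universal. This gives the inclusions and the third derivative bound. The Harnack inequality and Schauder estimates give \eqref{harnack} and \eqref{schauder}.

Finally, $\max_{E_x}\eta_n=\sqrt{ku^{nn}}$, while $\Sigma_x\subset\R^n_+$ and $\overline{\Sigma_x}$ touches $\partial\R^n_+$. This gives the rest of \eqref{ell}.
\end{proof}

Differentiating the equation, we find for every vector $\eta$ and linear function $\lambda$ that
\begin{equation}\label{ident}
LD_\eta u=0,\qquad L(\lambda D_\eta u)=2\lambda(\eta),\qquad L(x\cdot\nabla u)=2n.
\end{equation}
In particular $Lv=0$.

\begin{Lemma}\label{doubling}
For $x\in\R^n_+$ and $R\ge1$, there is a point $Y$ with $Y_n=Rx_n$ and $(u-\ell_x)(Y)\le R^{C_n}k(x)$.
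\end{Lemma}

\begin{proof}
Let $m(t)$ be the minimum of $u-\ell_x$ on $\{y_n=t\}$, attained at $Y(t)$. For $t>0$ the implicit function theorem gives $m''=1/u^{nn}(Y(t))$. Also
\[
K(t):=k(Y(t))=m(0)-m(t)+tm'(t).
\]
By \eqref{ell}, $K'=tm''\le C_nK/t$, so $K(Rx_n)\le R^{C_n}k(x)$. Since $m(x_n)=m'(x_n)=0$, for $t=Rx_n$ we have
\[
m(t)\le tm'(t)=t\int_{x_n}^t\frac{K'(s)}s\,ds\le RK(t).\qedhere
\]
\end{proof}

Let $\mu(t)$ be the minimum of $u$ on $\{x_n=t\}$, attained at $X(t)$. Then
\[
\nabla u(X(t))=\mu'(t)e_n,\qquad k(X(t))=t\mu'(t)-\mu(t)>0.
\]
So $\mu$ is convex and strictly increasing. Its inverse is
\[
T=T(h)=\max_{S_h}x_n.
\]

\begin{Lemma}\label{dich}
{\rm(a)} If $u(x)/|x|$ does not tend to $\infty$, then $|S_h|=o(h^{n/2})$ as $h\to\infty$.

{\rm(b)} If $|S_h|=o(h^{n/2})$, then $t\mu'(t)/\mu(t)\to1$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
(a) The slopes of the affine minorants of $u$ form a convex set $K\ne\R^n$ with $0$ in its interior. Take $p\in\partial K$ and an outer unit normal $\xi$ at $p$. Extended by $+\infty$, the function $u$ is the supremum of its affine minorants. Hence $\xi_n\ge0$ and $u(r\xi)\le r\,p\cdot\xi$ for $r\ge0$.

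For $0<\delta<1$ there is a minorant $\ell=(1-\delta)p\cdot x-C_\delta$. For large $h$ we have $0\le u-\ell\le Ch$ on $S_h$ and at $h\xi/\delta$, with $C$ independent of $\delta$. The same bound then holds on the convex hull, which contains the sets $\frac12S_h+\frac r2\xi$ for $0\le r\le h/\delta$. At least $c/\delta$ of these are disjoint, since $\operatorname{diam}S_h\le Ch$. Lemma \ref{vol} gives $|S_h|\le C\delta h^{n/2}$.

(b) We have $\Sigma_{X(t)}=\{y:u(y)<\mu'(t)y_n\}$. Half of the ellipsoid $X(t)+c_nE_{X(t)}$ lies in $\{y_n\le t\}$, and hence in $S_{t\mu'(t)}$. This half has volume $c_nk(X(t))^{n/2}$. Therefore $t\mu'-\mu=o(t\mu')$.
\end{proof}

\section{Barriers and normal derivative estimate}

Fix $h\ge1$ and write $S=S_h$. Let $\bar x$ be the center of mass of $S$, and put
\[
\tau=\frac{\bar x_n}{2n},\qquad[p]=\max_{y,\tilde y\in S}p\cdot(y-\tilde y),\qquad w=x\cdot\nabla u-u\ge0.
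\]
Minkowski's inclusion $\bar x-S\subset n(S-\bar x)$ gives
\begin{equation}\label{mink}
\bar x+\frac{S-S}{n+1}\subset S,\qquad\frac T{2n(n+1)}\le\tau\le\frac T{2n}.
\end{equation}
By convexity,
\begin{equation}\label{young}
y\cdot\nabla u(x)\le w(x)+u(y).
\end{equation}
Together these yield $\bar x\cdot\nabla u\le w+h-\frac1{n+1}[\nabla u]$. Define
\[
H=\frac1h\Big(x-\frac{x_n}{2\tau}\bar x\Big)\cdot\nabla u,\qquad H^+=\frac{2x_n}\tau+H,\qquad H^-=\frac{x_n}\tau-H.
\]
Then $LH^\pm=0$ by \eqref{ident}. In the slab $0<x_n\le\tau$ we have
\begin{equation}\label{H}
H+\frac{x_n}{2\tau}\ge\frac uh+\frac w{2h}+\frac{x_n[\nabla u]}{2(n+1)\tau h},
\end{equation}
and so $H^-\le\frac{3x_n}{2\tau}\le H^+$ there. Set
\[
\Omega_h^+=\{0<x_n\le\tau,\ H^+\le1\},\qquad\Omega_h^-=\{0<x_n\le\tau,\ H^-\ge0\}.
\]
It follows from \eqref{H} that
\begin{align}
&u\le h,\quad w\le2h,\quad[\nabla u]\le C_nh\tau/x_n&&\text{on }\Omega_h^+,\label{plus}\\
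&u\le2h,\quad[\nabla u]\le3(n+1)h&&\text{on }\Omega_h^-.\label{minus}
\end{align}
No information on the shape or volume of $S$ has been used.

\begin{Lemma}\label{barrier}
Let $g\in C^2(\R^n_+)$ and $A\ge0$.

{\rm(a)} Suppose that $Lg\ge0$, that $g\le A$ on $\Omega_h^+$, and that $\limsup g\le0$ as $x_n\to0$ in $\Omega_h^+$. Then $g\le AH^+$ on $\Omega_h^+$. Consequently, for each fixed $x\in\R^n_+$,
\[
g(x)\le C_xA/T\quad\text{if }h\ge h_x,
\]
where $C_x$ and $h_x$ are independent of $g$, $A$ and $h$.

{\rm(b)} Suppose that $Lg=0$, that $g\ge0$ on $\Omega_h^-$, and that $g\ge A$ on $\Omega_h^-\cap\{x_n=\tau\}$. Then $g\ge\frac23AH^-$ on $\Omega_h^-$.
\end{Lemma}

\begin{proof}
Both sets are bounded, and $H^+=1$ on $\partial\Omega_h^+\cap\R^n_+$. Since $H^-\le\frac{3x_n}{2\tau}\le H^+$, both comparisons follow from the maximum principle. Because $T+|\bar x|\le Ch$, we have $H^+(x)\le C_x/T$ at a fixed point $x$. So $x\in\Omega_h^+$ for large $h$.
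\end{proof}

To apply part (a) we need bounds on $D_nu$ up to the boundary. Put
\[
q(h)=\max\{|p_n|:[p]\le h\},\qquad d(h)=b+\max_Sax_1.
\]

\begin{Lemma}\label{normal}
On $\Omega_h^+$ we have $|D_nu|\le C_nq\,\tau/x_n$ and $D_nu\le C_n(q+d)$.
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{plus}. For the second, consider the convex set
\[
\Lambda=\{p:\ p\cdot y<h\text{ for all }y\in S\}.
\]
If $p\in\Lambda$, then $u-p\cdot y$ vanishes at $0$ and is positive outside $S$, so it attains its minimum in $S$. If also $p_n>d$, then by \eqref{v} the minimum point is not on $\partial\R^n_+$. The equation therefore gives
\[
|\Lambda\cap\{p_n>d\}|\le|S|.
\]

The symmetric convex set $B=\{[p]<h\}$ lies in $\Lambda$, and $|B|\ge c_nh^n/|S|$ by John's lemma. Its largest horizontal slice is $B'=B\cap\{p_n=0\}$, so $|B|\le2q\operatorname{Vol}_{n-1}(B')$.

Let $x\in\Omega_h^+$. By \eqref{young} and \eqref{plus}, $p^0=\frac14\nabla u(x)\in\Lambda$. If $p_n^0>2d$, the upper half of the cone with base $B'$ and vertex $p^0$ lies in $\Lambda\cap\{p_n>d\}$. Hence
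\[
c_n\frac{p_n^0h^n}{q|S|}\le|S|,
\]
and Lemma \ref{vol} gives $p_n^0\le C_nq$.
\end{proof}

\section{Sections of Full Volume}

In this section we assume that
\begin{equation}\label{full}
|S_h|\ge\delta h^{n/2}\quad\text{along a sequence }h\to\infty,
\end{equation}
for some $\delta>0$. All limits are taken along this sequence. Since $u$ is superlinear by Lemma \ref{dich}(a), we have $T+|\bar x|=o(h)$. Thus, at each fixed $x$,
\begin{equation}\label{lim}
\tau H^+(x)\to2x_n,\qquad\tau H^-(x)\to x_n.
\end{equation}

\begin{Lemma}\label{round}
Let $x_n=\tau$, $u(x)\le2h$ and $[\nabla u(x)]\le Nh$. Then $ch\le k(x)\le Ch$ and
\[
cE_x\subset S-S\subset CE_x,
\]
with constants depending only on $n$, $N$ and $\delta$.
\end{Lemma}

\begin{proof}
Since $x\in2S$, we have $\ell_x\ge-2Nh$ on $S$. So
\[
S\subset S':=\{u-\ell_x\le(1+2N)h\}.
\]
As $0\in S$, this gives $k(x)\le Ch$.

If $k(x)<h$, apply Lemma \ref{doubling} with $R^{C_n}k(x)=h$ to get $Y\in S'$ with $Y_n=R\tau$. Then $S'$ contains the sets $\frac12S+\frac r2Y$ for $0\le r\le1$, and at least $R\tau/T$ of them have disjoint interiors. Lemma \ref{vol} and \eqref{full} give $R\le C$. Hence $k(x)\ge ch$.

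By convexity and \eqref{ell}, $S'-x\subset CE_x$, and so $S-S\subset CE_x$. These two symmetric convex bodies have comparable volumes by \eqref{full}, which gives the other inclusion.
\end{proof}

Put $x^0=\bar x/(2n)$, so that $x^0_n=\tau$. By \eqref{mink},
\begin{equation}\label{x0}
x^0+c_n(S-S)\subset S.
\end{equation}
In particular $[\nabla u(x^0)]\le C_nh$, and Lemma \ref{round} applies at $x^0$.

\begin{Lemma}\label{hopf}
If $Lg=0$ and $\inf_{\R^n_+}g/x_n=0$, then $g(x^0)/\tau\to0$.
\end{Lemma}

\begin{proof}
Let $x\in\Omega_h^-$ with $x_n=\tau$, and let $y=x^0+\theta(x-x^0)$ with $0\le\theta\le1$. Then $u(y)\le2h$. By \eqref{x0}, the monotonicity of $\nabla u$, and \eqref{minus},
\[
c_n[\nabla u(y)]\le h+(y-x^0)\cdot\nabla u(y)\le h+\theta(x-x^0)\cdot\nabla u(x)\le C_nh.
\]
Lemma \ref{round} gives $x-x^0\in2(S-S)\subset CE_y$. Integrating \eqref{harnack} along the segment, we get $g(x)\ge cg(x^0)$.

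By Lemma \ref{barrier}(b), $g\ge cg(x^0)H^-$ in the slab $0<x_n\le\tau$. Using \eqref{lim}, we conclude that $g\ge c\,x_n\limsup g(x^0)/\tau$ in $\R^n_+$. So the upper limit is zero.
\end{proof}

\begin{Proposition}\label{propfull}
If \eqref{full} holds, then \eqref{goal} holds for some $\kappa$.
\end{Proposition}

\begin{proof}
Let $\kappa=\inf v/x_n$ and $\kappa'=\sup(v-b)/x_n$. We must show that $\kappa'=\kappa$. Lemma \ref{hopf}, applied to $v-\kappa x_n$, gives $v(x^0)/\tau\to\kappa$. By \eqref{harnack}, at the point $x^0$,
\[
k\,(u_{nn}+a^2u^{11})=k\,u^{ij}v_iv_j\le C_nv^2\le CT^2.
\]
The two inclusions of Lemma \ref{round} now give
\[
\max_S|x_1|\le C\sqrt{ku^{11}}\le CT,\qquad q\le Ch\sqrt{u_{nn}/k}\le CT.
\]
By Lemma \ref{normal}, $v\le CT$ on $\Omega_h^+$. Lemma \ref{barrier}(a) and \eqref{lim} give $v-b\le Cx_n$, so $\kappa'<\infty$. Applying Lemma \ref{hopf} to $\kappa'x_n+b-v$, we get $v(x^0)/\tau\to\kappa'$.
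\end{proof}

\section{Sections of Small Volume}

In this section we assume that $|S_h|=o(h^{n/2})$, and we prove the following.

\begin{Proposition}\label{propsmall}
If $|S_h|=o(h^{n/2})$ and condition {\rm(ii)} of Theorem \ref{thm1} holds, then \eqref{goal} holds for some $\kappa$.
\end{Proposition}

The ratio $M=M(h)=h/T$ is nondecreasing in $h$. By Lemma \ref{dich}(b),
\begin{equation}\label{slow}
M=h^{o(1)},\qquad T=h^{1+o(1)},\qquad\mu(\tau)\ge c_nh\ \text{ for large }h.
\end{equation}
We shall use several times that $\min\{Ax_n,\,B\tau/x_n\}\le\sqrt{AB\tau}$ for $A,B\ge0$.

\begin{Lemma}\label{qbound}
For large $h$ we have $q(h)\le h^{3/5}$.
\end{Lemma}

\begin{proof}
Let $[p]\le h/2$. The function $f(y')-p'\cdot y'+y_1^2$ vanishes at $0$ and is positive when $(y',0)\notin S$. So it has a minimum point $y=(y',0)\in S$, and there $y_1^2\le h/2$. By \eqref{sub},
\[
(p'-2y_1e_1,\ ay_1)\in\partial u(y).
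\]
Evaluating the corresponding supporting function at $X=X(T)\in S$ gives
\[
h\ge p\cdot(X-y)-p_nT-2y_1(X_1-y_1)+ay_1T\ge-p_nT-Ch^{3/2}.
\]
The same holds for $-p$. Hence $q\le CM\sqrt h$, and \eqref{slow} finishes the proof.
\end{proof}

Write $\sigma_\kappa=ax_1+\kappa x_n$, so that $v-\kappa x_n=D_nu-\sigma_\kappa$. Let
\[
\Gamma=\{x\in\R^n_+:\ D_2u=\dots=D_{n-1}u=0\}.
\]

\begin{Lemma}\label{spread}
Let $\kappa\ge0$, and suppose that $v\ge\kappa x_n$ on $\Gamma$. Then
\[
\sigma_\kappa\le C(1+u)^{4/5}\quad\text{and}\quad v\ge\kappa x_n\qquad\text{in }\R^n_+.
\]
\end{Lemma}

\begin{proof}
Let $h$ be large and $x\in S$. Put $\theta=h^{-1/5}$ and $\hat x=(1-\theta)x+\theta\bar x$. Let $y$ minimize $u$ on $\{y_1=\hat x_1,\ y_n=\hat x_n\}$. Then $y\in\Gamma$ and $\ell_y(\hat x)=u(y)\ge0$.

By \eqref{mink}, $\hat x+\frac\theta{n+1}(S-S)\subset S$, and $\ell_y\le h$ on $S$. Hence $[\nabla u(y)]\le(n+1)h/\theta$, and
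\[
\sigma_\kappa(\hat x)=\sigma_\kappa(y)\le D_nu(y)\le(n+1)q/\theta\le Ch^{4/5}.
\]
Since $|x-\hat x|\le C\theta h$, we get $\sigma_\kappa\le Ch^{4/5}$ on $S_h$. This is the first assertion.

By \eqref{v} and Lemmas \ref{normal} and \ref{qbound}, on $\Omega_h^+$ we now have
\[
\kappa x_n-v\le\min\{\kappa x_n,\ Ch^{4/5}\tau/x_n\}\le C\sqrt{h^{4/5}T}=o(T).
\]
Letting $h\to\infty$ in Lemma \ref{barrier}(a) gives the second assertion.
\end{proof}

Taking $\kappa=0$ gives $d(h)\le Ch^{4/5}$. So Lemma \ref{normal} becomes
\begin{equation}\label{un}
D_nu\le Ch^{4/5},\qquad|D_nu|\le Ch^{3/5}\tau/x_n\qquad\text{on }\Omega_h^+.
\end{equation}
It remains to control the horizontal width
\[
\omega(h)=\max\{a(x_1-y_1):\ x,y\in S_h,\ x_n=y_n\}.
\]

\begin{Lemma}\label{thin}
If $\omega(h)=o(T)$, then \eqref{goal} holds for some $\kappa$.
\end{Lemma}

\begin{proof}
Let $\kappa_h=-aX_1(T)/T$. The function $\sigma_{\kappa_h}$ vanishes on the segment from $0$ to $X(T)$, which meets every horizontal slice of $S$. So $|\sigma_{\kappa_h}|\le\omega=o(T)$ on $S$. By \eqref{v} and \eqref{un}, on $\Omega_h^+$,
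\begin{gather*}
v-\kappa_hx_n-b\le o(T),\\
\kappa_hx_n-v\le\min\{|\kappa_h|x_n,\ o(T)\tau/x_n\}\le o(T)\sqrt{|\kappa_h|}.
\end{gather*}
Lemma \ref{barrier}(a) gives, at each fixed $x$,
\[
\kappa_hx_n-o(1)\sqrt{|\kappa_h|}\le v(x)\le\kappa_hx_n+b+o(1).
\]
Taking $x=e_n$ shows that $\kappa_h$ is bounded. Any limit point $\kappa$ satisfies \eqref{goal}.
\end{proof}

In the next two lemmas we use the following fact. If $x^h\in S_h$ and $h\to\infty$, then $x^h/h$ is bounded, and every limit point $\zeta$ satisfies
\begin{equation}\label{rec}
u(r\zeta)\le r\quad\text{for all }r\ge0.
\end{equation}
Indeed, $u(rx^h/h)\le r$ whenever $r\le h$.

\begin{Lemma}\label{ray}
If $\mathcal R(u)\neq\emptyset$ and {\rm(ii)} holds, then $\omega(h)=o(T)$.
\end{Lemma}

\begin{proof}
Let $\xi\in\mathcal R(u)$. Then $\mu(t)\le Ct$, so $h\le CT$. If the conclusion fails, there are vectors $\zeta,\tilde\zeta$ satisfying \eqref{rec} with $\zeta_n=\tilde\zeta_n\ge0$ and $\zeta_1\ne\tilde\zeta_1$. By convexity, both $\frac{\xi+\zeta}{1+\zeta_n}$ and $\frac{\xi+\tilde\zeta}{1+\zeta_n}$ belong to $\mathcal R(u)$. This contradicts (ii).
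\end{proof}

The remaining case is the main one. Here $\mu$ grows faster than linearly, but more slowly than any higher power.

\begin{Lemma}\label{slowcone}
If $\mathcal R(u)=\emptyset$, then $\omega(h)=o(T)$.
\end{Lemma}

\begin{proof}
By \eqref{rec}, $M\to\infty$. Put
\[
\kappa=\inf v/x_n,\qquad\sigma=\sigma_\kappa,\qquad g=v-\kappa x_n=D_nu-\sigma\ge0.
\]
Suppose that $\omega(h)\ge\lambda T$ along a sequence $h\to\infty$, for some $\lambda>0$. We may assume that $\bar x/h\to\zeta$. Then $\zeta_n=0$. The constants $C$ below may depend on $\lambda$.

{\bf Step 1.} We bound $\sigma^-=\max\{-\sigma,0\}$ from below. There is a vector $\eta$ with $\eta_n=0$, $\sigma(\eta)=1$ and $\lambda T\eta\in S-S$. By \eqref{minus},
\[
|D_\eta u|\le P:=3(n+1)M/\lambda\quad\text{on }\Omega_h^-.
\]
By \eqref{ident}, the function
\[
\Phi=\frac1n\,x\cdot\nabla u-\sigma\,(P+D_\eta u)
\]
satisfies $L\Phi=0$. Lemma \ref{spread} and Young's inequality give
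\[
\Phi\ge\frac un-CP(1+u)^{4/5}\ge\frac u{2n}-C_0M^5\quad\text{on }\Omega_h^-.
\]
On $\{x_n=\tau\}$ we have $u\ge c_nh$ by \eqref{slow}. So Lemma \ref{barrier}(b) gives $\Phi+C_0M^5\ge c_nhH^-$ on $\Omega_h^-$. It follows that
\[
2P\sigma^-+\frac1n\,x\cdot\nabla u+C_0M^5\ge c_nhH^-
\]
in the whole slab $0<x_n\le\tau$, since the left side is nonnegative. Now
\[
hH^-=\frac{hx_n}\tau\Big(1+\frac{\bar x\cdot\nabla u}{2h}\Big)-x\cdot\nabla u.
\]
Dividing by $2P$, we obtain a number $\gamma_h\in[c_n\lambda,C_n\lambda]$ such that, in the slab,
\begin{equation}\label{G}
G:=\gamma_hx_n\Big(1+\frac{\bar x\cdot\nabla u}{2h}\Big)\le\sigma^-+\frac CM\,x\cdot\nabla u+CM^4.
\end{equation}

{\bf Step 2.} We use \eqref{G} at the much smaller height $h'=M^5$. Let $T'$ and $\tau'$ correspond to $h'$. We have $h'\to\infty$, and for large $h$ we have $h'<h$ and $\tau'<\tau$, by \eqref{slow}.

On $\Omega_{h'}^+$ we have $x\cdot\nabla u\le3h'$. So the last two terms of \eqref{G} are at most $C(h')^{4/5}$. Also $g\ge\sigma^--|D_nu|$. Thus \eqref{un} gives
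\[
G-g\le C(h')^{4/5}\tau'/x_n\quad\text{on }\Omega_{h'}^+.
\]
On the other hand, $(h'/h)\bar x\in S_{h'}$. By \eqref{young} and \eqref{plus}, $\bar x\cdot\nabla u\le3h$ on $\Omega_{h'}^+$, and so
\[
G-g\le G\le Cx_n\quad\text{on }\Omega_{h'}^+.
\]
The two bounds show that $G-g\le C\sqrt{(h')^{4/5}T'}=o(T')$ there. Moreover,
\[
L(G-g)=\gamma_h\bar x_n/h>0.
\]
Lemma \ref{barrier}(a), at height $h'$, gives $G\le g+o(1)$ at each fixed point. Passing to a subsequence, we find $\gamma\ge c_n\lambda$ with
\begin{equation}\label{gain}
g\ge\gamma x_n\Big(1+\frac12\,\zeta\cdot\nabla u\Big)\quad\text{in }\R^n_+.
\end{equation}

{\bf Step 3.} At the point $X(1)$ we have $\zeta\cdot\nabla u=0$, so \eqref{gain} gives $c_n\lambda\le g(X(1))$. This applies to every $\lambda<\limsup\omega/T$. Hence $\omega(h)\le CT=o(h)$ for all large $h$.

By \eqref{rec}, both $0$ and $h\zeta$ lie in $S_h\cap\{x_n=0\}$. So $a|\zeta_1|h\le\omega(h)$, and therefore $\zeta_1=0$. It follows that $\zeta\cdot\nabla u=0$ on $\Gamma$, and \eqref{gain} gives $v\ge(\kappa+\gamma)x_n$ on $\Gamma$. By Lemma \ref{spread} this holds in all of $\R^n_+$, contrary to the definition of $\kappa$.
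\end{proof}

Lemmas \ref{thin}, \ref{ray} and \ref{slowcone} prove Proposition \ref{propsmall}.

\section{Examples}

Let $m=n-2$, and let $\alpha_i$ and $\beta$ be as in \eqref{power}.

\begin{Lemma}\label{pog}
Let $j\in\{0,1\}$ and $\beta<\frac{m-1-j}2$. There is a continuous convex function $W(z,t)$ on $\R^m\times[0,\infty)$ such that
\begin{gather*}
\det D^2W\ge c(1+t)^j\ \text{ a.e.},\qquad-Ct\le W(z,t)-W(z,0)\le0,\\
W(z,0)\le C\Big(1+\sum|z_i|^{\alpha_i}\Big).
\end{gather*}
\end{Lemma}

\begin{proof}
Put $\theta=\frac{2+j}{m+1-2\beta}\in(0,1)$ and
\[
\psi=\sum_{i=1}^m\Big(\sqrt{1+z_i^2}-1\Big)+e^{-t}-1,\qquad\varphi=\max\Big\{\psi-\frac14,\ -t\Big\}.
\]
Both functions are convex, with $t$-derivatives in $[-1,0]$, and $D^2\psi>0$. Near the origin $\varphi=-t$. Near any point with $|(z,t)|_\infty\ge1$ we have $\varphi=\psi-\frac14$, because at such a point $\psi+t\ge\min\{\sqrt2-1,e^{-1}\}>\frac14$. Define
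\begin{gather*}
\mathcal D_l(z,t)=(2^{-l\theta/\alpha_1}z_1,\dots,2^{-l\theta/\alpha_m}z_m,2^{-l}t),\\
W=\psi+\sum_{l\ge0}2^{l\theta}\,\varphi\circ\mathcal D_l.
\end{gather*}
On a compact set, the $l$-th term equals $-2^{l(\theta-1)}t$ for all large $l$. So the series converges locally uniformly, and $-C\le D_tW\le0$.

There is $c>0$ with $\varphi(z,0)\le\sum_{i:|z_i|\ge c}|z_i|$. Hence the series at $t=0$ is at most
\[
\sum_i|z_i|\sum_{l:\ c2^{l\theta/\alpha_i}\le|z_i|}2^{l\theta(1-1/\alpha_i)}\le C\sum_i|z_i|^{\alpha_i}.
\]

Where $|(z,t)|_\infty\le1$, we have $\det D^2W\ge\det D^2\psi\ge c$. At any other point, choose the largest $l$ with $|\mathcal D_l(z,t)|_\infty\ge1$. Then $|\mathcal D_l(z,t)|_\infty\le2$. The Hessian determinant of the $l$-th term alone is therefore at least
\[
c\,2^{l(\theta(m+1)-2\theta\beta-2)}=c\,2^{lj}\ge c'(1+t)^j.\qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{thm3}:} For part (a), let $j=1$ and $Q(p)=2p-\log(1+e^p)$. For part (b), let $j=0$ and $Q(p)=p$. In both cases $1\le Q'\le2$ and $-j\le Q''\le0$. For $t\ge0$, the equation $s=Q(p)-tQ'(p)$ therefore defines a smooth function $p(s,t)$. Put
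\[
U(s,t)=ps+Q(p)t-\int_0^pQ.
\]
Then $\nabla U=(p,Q(p))$, so $D_tU(s,0)=s$, and
\[
D^2U=\frac1{Q'-tQ''}\begin{pmatrix}1&Q'\\Q'&Q'^2\end{pmatrix}.
\]
Thus $U$ is convex, and it is affine on each ray $\{(Q(p)-tQ'(p),t):t\ge0\}$. Define
\[
\underline u=U(x_1,x_n)+KW(x'',x_n),\qquad\overline u=U(x_1,x_n)+KW(x'',0).
\]
These functions are convex, and $\overline u-Cx_n\le\underline u\le\overline u$. Since $D^2U$ has rank one and $W$ does not depend on $x_1$,
\[
\det D^2\underline u=K^{n-1}\,D_{ss}U\,\det D^2W\ge1\quad\text{a.e.}
\]
when $K$ is large. So $\det D^2\underline u\ge1$ in the Alexandrov sense. The Monge-Amp\`ere measure of $\overline u$ is zero, since its subgradients lie in the hypersurface $\{p_n=Q(p_1)\}$.

Solve $\det D^2u_R=1$ in $B_R(Re_n)$ with boundary values $\underline u$. The comparison principle gives $\underline u\le u_R\le\overline u$. Along a sequence $R\to\infty$ we obtain a convex solution $u$ in $\R^n_+$ with $\underline u\le u\le\overline u$. It is continuous up to the boundary, satisfies \eqref{power}, and has
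\[
x_1-C\le D_nu(x',0)\le x_1.
\]
The limit of $u(x+r\xi)/r$ as $r\to\infty$ does not depend on $x$, by convexity. So $u\le\overline u$ shows that $(-Q'(p),0,1)\in\mathcal R(u)$ for every $p$.

For large $\lambda$, the function
\[
\tilde u(x)=\lambda^{-2}u(\lambda ax_1,\ \lambda x_2/a,\ \lambda x_3,\dots,\lambda x_n)
\]
solves \eqref{problem} and satisfies \eqref{power}. In case (a), $Q'$ is not constant, so $\tilde u$ violates (ii). It then violates (i), by Theorem \ref{thm1}, whose proof does not use this section. In case (b), $\tilde u$ grows at most linearly along a ray on which $x_n\to\infty$, and this is incompatible with \eqref{hess}.\qed

\section{Liouville Theorem}

{\bf Proof of Theorem \ref{thm1}:} Propositions \ref{propfull} and \ref{propsmall} show that (ii) implies (i).

Conversely, assume \eqref{goal} and let $\xi\in\mathcal R(u)$. The quotients $u(r\xi)/r$ and $u(e_n+r\xi)/r$ have the same finite limit, whereas
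\[
u(e_n+r\xi)-u(r\xi)=r(a\xi_1+\kappa)+O(1).
\]
Hence $\xi_1=-\kappa/a$, which gives (ii).

If $\eps=0$ and (i) holds, then $u=f(x')+ax_1x_n+\frac\kappa2x_n^2$ with $\kappa=u_{nn}>0$. The function $f-\frac{a^2}{2\kappa}x_1^2$ is smooth and convex in $\R^{n-1}$, with Hessian determinant $1/\kappa$. It is quadratic by \cite{Jo,Ca,P}, and hence so is $u$. Conversely, a quadratic solution has $\mathcal R(u)=\emptyset$.\qed

\medskip
{\bf Proof of Theorem \ref{thm2}:} The set $Z_h$ was defined before we subtracted an affine function. For the normalized $u$ we have $Z_h\subset S_{Ch}$ when $h\ge1$. Also $V(h)\to\infty$ if $n\ge3$, which justifies the statements about low dimensions.

(a) Suppose that $\xi,\tilde\xi\in\mathcal R(u)$ and $\xi_1\ne\tilde\xi_1$. Let $\Delta$ be the triangle with vertices $0$, $h\xi$, $h\tilde\xi$. Its projection to the $(x_1,x_n)$-plane has area $ch^2$, and $\frac12(\Delta+Z_h)\subset S_{Ch}$. By Lemma \ref{dich}(a),
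\[
ch^2V(h)\le|S_{Ch}|=o(h^{n/2}).
\]
This contradicts the hypothesis. So (ii) holds, and Theorem \ref{thm1} applies.

(b) By part (a), the function $g=v-\kappa x_n$ satisfies $0\le g\le b$. Therefore
\begin{equation}\label{integ}
0\le u-f(x')-ax_1x_n-\tfrac\kappa2x_n^2\le bx_n.
\end{equation}
We have $\kappa>0$. Otherwise \eqref{integ} would make $u(-Re_1+te_n)$ negative for $aR>b$ and large $t$.

Since $D_n(D^2u)=D^2g$, the estimates \eqref{schauder} and \eqref{ell} give, as quadratic forms,
\begin{equation}\label{ode}
-C_n\eps\frac{u^{nn}}{x_n^2}\,D^2u\le D_n(D^2u)\le C_n\eps\frac{u^{nn}}{x_n^2}\,D^2u.
\end{equation}
So $J=1/u^{nn}=\min_{\eta_n=1}D_{\eta\eta}u$ satisfies $|D_nJ|\le C_n\eps/x_n^2$. Hence $J$ has a limit $J_\infty(x')$ as $x_n\to\infty$, and
\begin{equation}\label{J}
|J(x)-J_\infty(x')|\le C_n\eps/x_n.
\end{equation}

{\bf Step 1.} We show that $J_\infty\not\equiv0$. Otherwise \eqref{J} and \eqref{ell} give $k(x)\le Cx_n$ everywhere. For large $h$, let $x$ minimize $u(y)-ahy_1$ on $\{y_n=h\}$. By \eqref{integ} this minimum exists, and $u-\ell_x\le f+bh$ on that plane. Also, by \eqref{goal},
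\[
(u-\ell_x)(x+re_n)\le\tfrac\kappa2r^2+br\quad\text{for }r\ge0.
\]
Thus the set $S'=\{u-\ell_x\le Ch\}$ contains $\Sigma_x$, the point $x+\sqrt h\,e_n$, and $Z_h+he_n$.

By \eqref{ell} there is $\eta\in E_x$ with $x+\eta\in\Sigma_x$ and $\eta_n\ge c_nh$. At $x$, \eqref{schauder} gives
\[
u_{nn}=\kappa+D_ng\le\kappa+C\sqrt{u_{nn}/k},
\]
so that $ku_{nn}\le C(k+1)\le Ch$. Consequently
\[
|a\eta_1+\kappa\eta_n|=|D_\eta D_nu-D_\eta g|\le\sqrt{ku_{nn}}+C\le C\sqrt h.
\]
Since $\kappa>0$, this forces $|\eta_1|\ge ch$. The triangle with vertices $x$, $x+\eta$, $x+\sqrt h\,e_n$ therefore projects to a set of area at least $ch^{3/2}$ in the $(x_1,x_n)$-plane. As in part (a), and by Lemma \ref{vol},
\[
ch^{3/2}V(h)\le|S'|\le Ch^{n/2}.
\]
This contradicts the hypothesis.

{\bf Step 2.} Choose $y'$ with $J_\infty(y')>0$. On the line $(y',t)$ the coefficient in \eqref{ode} is integrable at infinity. So $D^2u(y',t)$ converges to a positive definite matrix $A$ with $\det A=1$.

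For large $t$, \eqref{ell} shows that $k(y',t)$ is comparable to $t^2$. By Lemma \ref{interior}, $|\nabla g(y',t)|\le C/t$, and $|D^3u|\le C/t$ in a ball of radius $ct$ about $(y',t)$. The first bound gives $Ae_n=ae_1+\kappa e_n$. The second gives $D^2u(x',t)\to A$ for every $x'$.

Thus $J_\infty$ is a positive constant determined by $A$. By \eqref{J}, $u^{nn}\le2/J_\infty$ whenever $x_n>C\eps$, with $C=C(n,A)$. Integrating \eqref{ode} from $x_n$ to $\infty$, we obtain
\[
e^{-C\eps/x_n}A\le D^2u(x)\le e^{C\eps/x_n}A
\]
for such $x$. This proves \eqref{hess}.\qed

\end{document}
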